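# Anholonomy of Chaotic Flows and the Exact Size of Geometric Transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time-averaged torsion of a phase space trajectory has been proposed, on numerical evidence, as a geometric order parameter. We prove that it is finite for every compactly supported invariant measure of an analytic flow, in any dimension. Apart from degenerate measures, its largest possible jump is exactly $2\pi$ times the mean rate of inflection points, and every jump is carried by localized torsion. In three dimensions, positive entropy excludes jumps whenever the inflection set is a curve. This applies to the bilinear oscillator and to the Lorenz attractor. An explicit example shows that at a transition the time average can fail to converge.

A frame carried along a curve generally turns relative to one that is parallel transported. This anholonomy is a classical counterpart of Berry's phase [1], and for the Frenet frame of a space curve it is the total torsion. Balakrishnan and Satija [2] proposed its time average along a trajectory as an order parameter. For a driven bilinear oscillator they found numerically that the average converges even in chaos. They also found "first-order" jumps that the bifurcation diagram does not show, accompanied by spikes of torsion that they called geometrical localization.

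For a single closed curve the mechanism is classical: the total torsion changes by $2\pi$ when the curve passes through a generic inflection [3]. The closest aperiodic result we know is that of Jessen and Tornehave [4], who relate jumps in the mean motion of an analytic almost periodic function to the frequency of its zeros. Neither covers a chaotic attractor. The torsion is unbounded near inflection points, which a chaotic trajectory may approach arbitrarily closely. The ergodic theorem therefore needs an integrability estimate. Even with one, it says nothing about initial points off the attractor or about dependence on parameters.

In this Letter we prove that the mean anholonomy exists (Theorem 1), bound its jumps by the rate of inflections (Theorem 2), and show that this bound is always attained (Theorem 3). The measures covered may be periodic, quasiperiodic or chaotic. We then show that the rate vanishes in three-dimensional chaos when the inflection set is a curve, and, in typical coordinates, for all aperiodic motion in any dimension (Theorem 4).

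Let $X$ be a real-analytic vector field on an analytic manifold $M$, with flow $g^t$. Let $\mathbf r:M\to\mathbb R^D$ be analytic, with $D\ge3$. The curves studied are $t\mapsto\mathbf r(g^tx)$. For ordinary phase trajectories, $M$ is open in $\mathbb R^D$ and $\mathbf r$ is the identity. Control parameters are included as coordinates of $M$ that do not change in time, so an analytic family is a single flow. We fix a compact set $K\subset M$, and a unit of time such that $g^t$ is defined near $K$ for $|t|\le2$. Invariant measures are probability measures supported in $K$.

Put $q=D-1$ and $\mathbf r^{(k)}=X^k\mathbf r$. Define a multivector $W$, a matrix $J$ and a vector $\mathbf n$, all analytic on $M$, by

$$
W=\mathbf r'\wedge\dots\wedge\mathbf r^{(q-1)},\qquad
(J\mathbf u)\cdot\mathbf w=\det(\mathbf r',\dots,\mathbf r^{(q-1)},\mathbf u,\mathbf w),\qquad
\mathbf n=J\mathbf r^{(q)} .
$$

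The *inflection set* is $\Sigma=\{\mathbf n=0\}$. It contains $Z=\{W=0\}$. Off $Z$, let $\Pi$ be the oriented plane orthogonal to $\mathbf r',\dots,\mathbf r^{(q-1)}$. It contains $\mathbf n$, and on it $J=|W|R$, where $R$ is the rotation by $\pi/2$.

Off $\Sigma$, the last two Frenet vectors span $\Pi$ and $\mathbf e_D=\mathbf n/|\mathbf n|$. The anholonomy accumulates at the rate $\Omega$ given by the last Frenet equation,

$$
(\mathbf e_D)_t=-\Omega\,\mathbf e_{D-1}. \tag{1}
$$

We set $\Omega=0$ on $\Sigma$. For $D=3$ we have $\mathbf n=\mathbf r'\times\mathbf r''$ and $\Omega=v\tau$, the speed times the torsion, and $\Sigma$ is the "connecting curve" of Ref. [5]. The order parameter of Ref. [2] is

$$
\phi_T(x)=\frac1T\int_0^T\Omega(g^tx)\,dt .
$$

The first step is a known bound on zeros. We recall its proof, which uses the ideal-chain method of Novikov and Yakovenko [6].

**Lemma 1.** *For each analytic $f:M\to\mathbb R$ there is an $N$ such that, for every $x\in K$, the function $f(g^tx)$ either vanishes identically or has at most $N$ zeros in $[0,1]$, counted with multiplicity.*

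*Proof.* The ring of analytic germs at a point is Noetherian. So near each point there is a relation $X^lf=\sum_{j<l}c_jX^jf$ with bounded coefficients. Suppose $f$ has $l$ zeros on a piece of trajectory of duration $\delta<1$ in this neighbourhood. By Rolle's theorem each $X^jf$ with $j<l$ vanishes somewhere on the piece, so $\max|X^jf|\le\delta\max|X^lf|$ there. For small $\delta$ the relation forces $f=0$ on the piece, and hence on the whole trajectory. Compactness completes the proof. ∎

**Theorem 1.** *There is a constant $C$ such that*

$$
\int_0^1|\Omega(g^tx)|\,dt\le C\qquad\text{for all }x\in K. \tag{2}
$$

*Hence $\phi(\mu)=\int\Omega\,d\mu$ exists for every invariant measure $\mu$. If $\mu$ is ergodic, then $\phi_T\to\phi(\mu)$ $\mu$-almost everywhere.*

*Proof.* We may assume that the trajectory is not contained in $\Sigma$. By (1), $|\Omega|\le\sum_i|X(n_i/|\mathbf n|)|$. The $i$th derivative equals $f_i/|\mathbf n|^3$, where $f_i=|\mathbf n|^2Xn_i-n_i\,\mathbf n\cdot X\mathbf n$ is analytic. Apply Lemma 1 to $f_i$ and to $|\mathbf n|^2$. It cuts $[0,1]$ into a bounded number of intervals on which $n_i/|\mathbf n|$ is monotone, and each interval contributes at most 2. This proves (2). Invariance gives $\int|\Omega|\,d\mu\le C$, and Birkhoff's theorem applies. ∎

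Smoothness alone would not suffice. The curve $(t,\,e^{-1/t^2}\cos t^{-1},\,e^{-1/t^2}\sin t^{-1})$ has infinite total absolute torsion near $t=0$.

We next describe the spikes. Near a point outside $Z$, choose an analytic, positively oriented orthonormal basis $(\mathbf a,\mathbf b)$ of $\Pi$, and put $\psi=\mathbf n\cdot(\mathbf a+i\mathbf b)$. With $\theta=\arg\psi$ we have $\mathbf e_D=\mathbf a\cos\theta+\mathbf b\sin\theta$ and $\mathbf e_{D-1}=\mathbf a\sin\theta-\mathbf b\cos\theta$. Equation (1) becomes

$$
\Omega=\mathbf a_t\cdot\mathbf b+\operatorname{Im}(\psi_t/\psi). \tag{3}
$$

Let the *multiplicity* $m(x)$ be the order of vanishing of $\mathbf n(g^tx)$ at $t=0$, so that $m=0$ off $\Sigma$.

**Lemma 2.** *Let $x\in\Sigma\setminus Z$ have finite multiplicity $m$. For $y$ near $x$ and $t$ in a fixed small interval around $0$,*

$$
\Omega(g^ty)=\Omega_{\rm reg}(t,y)+\sum_{k=1}^m\frac{\operatorname{Im}z_k(y)}{|t-z_k(y)|^2}, \tag{4}
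$$

*except at finitely many $t$. Here $\Omega_{\rm reg}$ is analytic, and the $z_k(y)$ are the small complex zeros of $t\mapsto\psi(g^ty)$. They tend to $0$ as $y\to x$.*

*Proof.* By the Weierstrass preparation theorem, $\psi(g^ty)$ is a nonvanishing analytic factor times $\prod_k(t-z_k(y))$. Insert this in (3). ∎

Each term of the sum is a Lorentzian of area $\pi\operatorname{sgn}\operatorname{Im}z_k$. It vanishes when $z_k$ is real.

Call an invariant measure $\mu$ *regular* if almost every trajectory misses $Z$ and is not contained in $\Sigma$. For phase trajectories in $\mathbb R^3$ this means only that the equilibria have measure zero. Indeed, $Z$ is then the set of equilibria, and any other trajectory inside $\Sigma$ is straight and so is not recurrent.

For regular $\mu$, define the *inflection measure* $\iota$ and the *inflection rate* $I$ by

$$
\int\chi\,d\iota=\int\sum_t\gamma(t)\,\chi(g^tx)\,m(g^tx)\,d\mu(x),\qquad I(\mu)=\iota(K). \tag{5}
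$$

Here $\gamma\ge0$ is a fixed continuous function supported in $(0,1)$, with integral 1. By invariance of $\mu$, the result does not depend on $\gamma$. Thus $I(\mu)$ is the mean number of inflections per unit time, counted with multiplicity. It is finite by Lemma 1.

Call a sequence of probability measures $\mu_j$ on $K$ *admissible* if each is either invariant or the time average over a trajectory segment, with the durations of the segments tending to infinity. We write $\phi(\mu_j)=\int\Omega\,d\mu_j$ in both cases. This treats changes of parameter and long-time limits together.

**Theorem 2.** *Let an admissible sequence $\mu_j$ converge weakly to a regular measure $\mu$. For every continuous $\chi\ge0$,*

$$
\lim_{H\to\infty}\ \limsup_{j\to\infty}\int\chi\,(|\Omega|-H)_+\,d\mu_j\le\pi\int\chi\,d\iota. \tag{6}
$$

*Every weak limit point of the signed measures $\Omega\mu_j$ has the form $\Omega\mu+\pi\zeta\iota$, for some function $\zeta$ with $|\zeta|\le1$. In particular,*

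$$
\limsup_{j\to\infty}|\phi(\mu_j)-\phi(\mu)|\le\pi I(\mu). \tag{7}
$$

*Proof.* Write $\bar f(x)=\int\gamma(t)f(g^tx)\,dt$, and take $f_H=\chi(|\Omega|-H)_+$. By (2), the functions $\bar f_H$ are uniformly bounded on $K$. The integrals of $f_H$ and $\bar f_H$ against $\mu_j$ agree if $\mu_j$ is invariant. They differ by $O(1/T)$ for a segment of duration $T$, again by (2). Let $\bar f_H^{\,*}$ be the upper semicontinuous envelope of $\bar f_H$. Weak convergence gives

$$
\limsup_j\int f_H\,d\mu_j\le\int\bar f_H^{\,*}\,d\mu .
$$

For $\mu$-almost every $x$, the segment $\{g^tx:0\le t\le1\}$ misses $Z$ and has finitely many inflections. Apply Lemma 2 on disjoint intervals around them. For all $y$ near $x$, one constant $C_x$ bounds $|\Omega_{\rm reg}|$ on these intervals and $|\Omega(g^ty)|$ outside them.

If $H>C_x$, then $(|\Omega|-H)_+$ is at most the sum of the absolute values of the Lorentzians. As $y\to x$, each Lorentzian concentrates at its inflection time, with mass at most $\pi$. Therefore

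$$
\bar f_H^{\,*}(x)\le\pi\sum_t\gamma(t)\,\chi(g^tx)\,m(g^tx)\qquad(H>C_x).
$$

Dominated convergence and (5) now give (6).

The truncation of $\Omega$ to $[-H,H]$ is bounded and continuous off $\Sigma$, and $\mu(\Sigma)=0$. So its product with any continuous $\chi$ has integrals against $\mu_j$ that converge to the integral against $\mu$. Letting $H\to\infty$ and using (6), we get

$$
\limsup_j\Big|\int\chi\Omega\,d\mu_j-\int\chi\Omega\,d\mu\Big|\le\pi\int|\chi|\,d\iota .
$$

The remaining assertions follow. ∎

The proof shows that any discontinuity of $\phi$ is carried by torsion above every fixed threshold, concentrated on the inflection set. If $I(\mu)=0$, there is no discontinuity. Moreover $\phi_T(x)\to\phi(\mu)$ for *every* trajectory in $K$ whose time averages converge to $\mu$, including those that start off the attractor.

The bound (7) cannot be improved for any regular measure, whatever multiplicities occur.

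**Theorem 3.** *Let $\mu$ be regular. There is an analytic deformation $\mathbf r_\alpha$ of $\mathbf r$, polynomial in $\alpha$ and with $\mathbf r_0=\mathbf r$, such that*

$$
\lim_{\alpha\to0^\pm}\phi(\mu;\mathbf r_\alpha)=\phi(\mu)\pm\pi I(\mu). \tag{8}
$$

*Thus $\phi$ is continuous at $\mu$ under all analytic deformations if and only if $I(\mu)=0$, and the largest jump is exactly $2\pi I(\mu)$.*

If $\mathbf r$ is the identity, then $\mathbf r_\alpha$ is a change of coordinates near $K$ for small $\alpha$. The jump then occurs in a family of conjugate flows, with no bifurcation at all.

*Proof.* We push every zero in (4) into the same half-plane. Let $N$ bound the finite multiplicities on $K$. For $1\le m\le N$ put

$$
A_m=|X^m\mathbf n|^2,\qquad s_m=\frac{X^{m-1}\mathbf n\cdot X^m\mathbf n}{A_m},\qquad \Lambda_m=(A_m|W|^2)^{2(N+q)},
$$

$$
\boldsymbol\xi_m(\varepsilon)=-\frac{J\big[(s_m-\varepsilon\Lambda_mJ)^{m+q}-s_m^{m+q}\big]X^m\mathbf n}{(m+q)!\,|W|^2}.
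$$

Every term of the expanded bracket contains $\Lambda_m$, so the denominators cancel. Hence $\boldsymbol\xi_m$ is analytic on all of $M$, polynomial in $\varepsilon$, and divisible by $\varepsilon A_m^{N+q}$. Define

$$
\mathbf r_\alpha=\mathbf r+\sum_{m=1}^N\boldsymbol\xi_m(\varepsilon_m),\qquad \varepsilon_m=\alpha^{(2m-1)!!}.
$$

Each $\varepsilon_m$ has the sign of $\alpha$, and $\varepsilon_l=o(\varepsilon_m^m)$ for $l>m$.

Fix $x\in K\cap(\Sigma\setminus Z)$ of finite multiplicity $m$, and write $\varepsilon=\varepsilon_m$. We evaluate along the trajectory of $x$ at complex times $t=\varepsilon u$, with $u$ bounded. There are three kinds of terms.

- For $l<m$, the vector $X^l\mathbf n$ vanishes at $x$. So $A_l=O(t^2)$ and $\boldsymbol\xi_l=O(t^{2(N+q)})$. Its first $q$ time derivatives are $O(\varepsilon^{m+1})$.
- For $l>m$, the first $q$ derivatives of $\boldsymbol\xi_l$ are $O(\varepsilon_l)=o(\varepsilon^m)$.
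- For $l=m$ we have $s_m=t+O(t^2)$, so the Taylor series of $\boldsymbol\xi_m$ in $(t,\varepsilon)$ starts at degree $m+q$. Its derivatives of order below $q$ are $O(\varepsilon^{m+1})$, and its $q$th derivative is $O(\varepsilon^m)$.

At $x$, the vector $\mathbf n_*=X^m\mathbf n/m!$ is nonzero and lies in $\Pi$. On this plane $J^2=-|W|^2$, and $\Lambda_mJ=\lambda R$ with $\lambda>0$. Differentiating the leading part of $\boldsymbol\xi_m$ a total of $q$ times gives

$$
J\boldsymbol\xi_m^{(q)}=\varepsilon^m\big[(u-\lambda R)^m-u^m\big]\mathbf n_*+O(\varepsilon^{m+1}).
$$

Also $\mathbf n=\varepsilon^mu^m\mathbf n_*+O(\varepsilon^{m+1})$. Since $\mathbf n_\alpha$ is multilinear in the first $q$ derivatives of $\mathbf r_\alpha$,

$$
\mathbf n_\alpha=\mathbf n+J\boldsymbol\xi_m^{(q)}+o(\varepsilon^m)=\varepsilon^m(u-\lambda R)^m\mathbf n_*+o(\varepsilon^m).
$$

Pairing with $\mathbf a+i\mathbf b$ turns $R$ into multiplication by $i$. So $\varepsilon^{-m}\psi_\alpha$ converges, locally uniformly in $u$, to a nonzero multiple of $(u-i\lambda)^m$.

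Apply Lemma 2 on $M\times\mathbb R$ at $(x,0)$. By Hurwitz's theorem, all $m$ zeros equal $\varepsilon(i\lambda+o(1))$. Their imaginary parts therefore have the sign of $\alpha$. It follows from (4) that, for $\mu$-almost every $x$,

$$
\bar\Omega_\alpha(x)\to\bar\Omega(x)\pm\pi\sum_t\gamma(t)\,m(g^tx)\qquad(\alpha\to0^\pm).
$$

Theorem 1, applied on $M\times\mathbb R$, bounds $\bar\Omega_\alpha$ uniformly. Integrating against $\mu$ gives (8). The last assertion follows from (7) and (8). ∎

For a periodic orbit of period $T_0$ with one simple inflection, the jump is $2\pi/T_0$, as in Ref. [3]. With $T_0=2\pi k$ this is the jump $1/k$ observed in Ref. [2].

Along an analytic branch of regular periodic orbits, $(\mathbf a,\mathbf b)$ can be chosen analytically around the whole orbit. Equation (3) then gives $T_0\phi\in\oint\mathbf a_t\cdot\mathbf b\,dt+\pi\mathbb Z$. So $\phi$ is analytic wherever it is continuous. The "second-order" transitions of Ref. [2], where only the slope jumps, cannot occur on such a branch.

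It remains to decide when $I(\mu)$ vanishes.

**Theorem 4.** *In each of the following cases, $\mu$-almost every trajectory misses $\Sigma$. Hence $\mu$ is regular, $I(\mu)=0$, and $\phi(\mu_j)\to\phi(\mu)$ for every admissible sequence converging to $\mu$.*

*(a) At the parameter value considered, the phase space has dimension 3 and $\Sigma$ has dimension at most 1. The measure $\mu$ is ergodic with positive entropy.*

*(b) The phase space is a $d$-dimensional analytic submanifold of a Euclidean space, and there are $p$ parameters. The map $\mathbf r$ is replaced by $\mathbf r+\mathbf P$, where $\mathbf P$ is a polynomial map of the phase variables, of degree less than $(d+p)D$, outside a fixed Lebesgue-null set. The measure $\mu$ gives no mass to the set of equilibria and periodic points.*

The null set in (b) is the same for all parameter values and all $\mu$. We prove the key step of (a) with less smoothness, because the bilinear oscillator will need this.

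**Lemma 3.** *Consider a $C^1$ flow on a three-dimensional manifold, whose time-$t$ maps have Hölder continuous derivatives. Let $\mu$ be ergodic and compactly supported, with entropy $h>0$. Then almost every trajectory misses any given $C^1$ arc that is nowhere tangent to the flow.*

*Proof.* Choose a small $s>0$ for which $g^s$ is ergodic; all but countably many $s$ will do. Since $g^s$ is $C^1$-close to the identity near the support, it extends from a neighbourhood of the support to a diffeomorphism of a closed manifold, with the same regularity.

The flow direction has Lyapunov exponent zero. By Ruelle's inequality [7], applied in both time directions, the other two exponents satisfy $\lambda_-<0<\lambda_+$. Let $E^s$ and $E^u$ be their Oseledets lines. By the Ledrappier–Young formula [8], valid in this regularity by Ref. [9], the conditional measures on unstable and stable curves have dimensions $h/\lambda_+$ and $h/|\lambda_-|$. In particular they have no atoms.

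The trajectories through the arc are covered by countably many embedded $C^1$ surfaces tangent to the flow. Let $S$ be one of them. At almost every $x\in S$, the plane $T_xS$ contains the flow direction, so it cannot contain both $E^u$ and $E^s$.

A point where $E^u\not\subset T_xS$ is isolated in the intersection of $S$ with its unstable curve. Such points meet each unstable curve in a countable set, so they have measure zero. The same argument applies to $E^s$. Hence $\mu(S)=0$. ∎

*Proof of Theorem 4.* (a) The set $\Sigma$ is a countable union of points and analytic arcs. An analytic arc is tangent to $X$ either at isolated points or everywhere. In the second case it lies in the union of the equilibria and countably many trajectories. The set of equilibria and each single trajectory are null, because $\mu$ is ergodic with positive entropy. Lemma 3 handles the remaining arcs.

(b) We use a dimension count of the kind familiar from embedding theory [10]. Let $k=d+p$. Consider a parameter value, a nonstationary point $x$, and times $0=t_1,t_2,\dots,t_k$ for which the points $g^{t_i}x$ are distinct. These data form a manifold of dimension $p+d+k-1=2k-1$.

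Choose a linear function $\ell$ that separates the $k$ points and has $X\ell\ne0$ at each. Hermite interpolation by polynomials in $\ell$ of degree less than $kD$ prescribes the first $q$ time derivatives of $\mathbf r+\mathbf P$ at all $k$ points arbitrarily. So the map from the data and $\mathbf P$ to these $k$ matrices of size $D\times q$ is a submersion.

The $D\times q$ matrices of rank below $q$ form a finite union of submanifolds of codimension at least 2. Requiring all $k$ points to lie in $\Sigma$ therefore has codimension at least $2k$. Since $2k>2k-1$, the solutions project to a null set of polynomials.

For every other $\mathbf P$, each nonstationary, nonperiodic trajectory meets $\Sigma$ fewer than $k$ times. By Poincaré recurrence, almost every trajectory never meets it. ∎

We now apply these results to the oscillator of Ref. [2],

$$
x_{tt}+2\beta x_t+\omega_i^2x=\cos\theta,\qquad\theta_t=1,\qquad\mathbf r=(x,x_t,x_{tt}), \tag{9}
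$$

where $i=1$ for $x>0$, $i=2$ for $x<0$, and $\omega_i>0$. As in that paper, the torsion is integrated along the smooth arcs.

The inflection set of each linear piece can be found exactly. Put $u=x_t$. If $\mathbf r'=0$, differentiating (9) gives $\sin\theta=0$. At any other inflection, $\mathbf r''=\lambda\mathbf r'$, so $u^{(j)}=\lambda^ju$ for $j\le3$. Differentiating (9) once and twice gives

$$
(\lambda^2+2\beta\lambda+\omega_i^2)u=-\sin\theta,\qquad\lambda(\lambda^2+2\beta\lambda+\omega_i^2)u=-\cos\theta .
$$

Hence $\lambda=\cot\theta$. Both cases are described by the curve

$$
x_t=-\frac{\sin^3\theta}{Q_i},\qquad x_{tt}=-\frac{\sin^2\theta\cos\theta}{Q_i},\qquad Q_i=\cos^2\theta+\beta\sin2\theta+\omega_i^2\sin^2\theta\ne0, \tag{10}
$$

with $x$ determined by (9). Let $\Sigma$ consist of the part of the first curve in $x\ge0$ and the part of the second in $x\le0$.

**Corollary 1.** *Theorem 1 holds for the oscillator (9). Let $\mu_j\to\mu$ be admissible, with the parameters allowed to vary. If $\mu$-almost every trajectory misses $\Sigma$, then $\phi(\mu_j)\to\phi(\mu)$. This is the case whenever $\mu$ is ergodic with positive entropy.*

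*Proof.* If $x=x_t=x_{tt}=0$, then $\cos\theta=0$ and $|x_{ttt}|=1$. So near every phase point, one of $x,x_t,x_{tt},x_{ttt}$ keeps its sign and stays away from zero. The function $x_{tt}$ is Lipschitz in time. Rolle's theorem and the standard sublevel estimate then give two facts, uniformly on compact sets:

- the number of zeros of $x$ in a unit time interval is bounded;
- the time spent in $|x|\le\eta$ during that interval is $O(\eta^{1/3})$.

By the first fact, a unit segment consists of boundedly many arcs of two analytic flows. This gives (2).

The function $\Omega$ is locally bounded off the closed set $\Sigma$. It is continuous off $\Sigma\cup\{x=0\}$, and $\mu\{x=0\}=0$. If almost every trajectory misses $\Sigma$, the proof of Theorem 2 therefore applies with $\iota=0$.

Two solutions at initial distance $\eta$ stay $O(\eta)$ apart for unit time. By the second fact, they lie on opposite sides of $x=0$ for a time $O(\eta^{1/3})$. Their difference thus solves a linear equation whose coefficients differ, in $L^1(dt)$, by $O(\eta^{1/3})$ from those of the variational equation along either solution. Gronwall's inequality shows that the flow is $C^1$ and that its time-$t$ maps have $\tfrac13$-Hölder derivatives.

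Lemma 3 therefore applies. Each curve (10) is analytic and is tangent to its own linear flow either at isolated points or along a whole component. The proof of Theorem 4(a) now gives the last assertion. ∎

So along a continuously varying ergodic state of this oscillator, a first-order transition requires both zero entropy and contact with the explicit curves (10).

As a second application, take the Lorenz field $\mathbf v=(\sigma(y-x),\ \rho x-y-xz,\ xy-bz)$, with $\mathbf r$ the identity. For parameters near $(10,28,8/3)$ the following facts are known [11–13]. There is a trapping region $U$ with a unique physical measure. This measure is ergodic, has positive entropy, and depends continuously on the parameters in the weak topology. The time averages of Lebesgue-almost every point of $U$ converge to it.

**Corollary 2.** *For these parameters, $\phi_T$ converges to the same limit for Lebesgue-almost every initial point in $U$. The limit is a continuous function of $(\sigma,\rho,b)$.*

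*Proof.* By Theorem 4(a), it suffices to show that $\dim\Sigma\le1$. The acceleration is

$$
\big(\sigma(v_2-v_1),\ \ (\rho-z)v_1-v_2-xv_3,\ \ yv_1+xv_2-bv_3\big).
$$

So $n_3$ is quadratic in $z$, with leading coefficient $-\sigma x^2$. For $y=x$ it equals $-\sigma x^2(\rho-1-z)^2$. At the double root $z=\rho-1$ we have $n_1=x\,(x^2-b(\rho-1))^2$, which is nonzero for all but finitely many $x$.

The resultant of $n_3$ and $n_1$ with respect to $z$ is therefore a nonzero polynomial in $(x,y)$. Hence $\Sigma\cap\{x\ne0\}$ lies over a plane algebraic curve, with at most two points in each fibre. On $x=0$ we have $n_3=\sigma^2y^2(\rho-1-z)$, which vanishes only on two lines. ∎

Finally, when $I(\mu)>0$ the average $\phi_T$ can fail to converge, even for trajectories that approach a limit cycle. For $\theta$ on the circle and small $w\in\mathbb C$, take

$$
\theta_t=1,\qquad w_t=(i-1)|w|^2w,
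$$

$$
\mathbf r=\big(\cos\theta-\tfrac14\cos2\theta,\ \sin\theta-\tfrac14\sin2\theta,\ \sin\theta\big)+(\cos\theta,\sin\theta,0)\operatorname{Re}w+(0,0,1)\operatorname{Im}w .
$$

The map $\mathbf r$ embeds a thin solid torus, so this is an analytic flow on an open subset of $\mathbb R^3$. Every solution with $w\ne0$ has $|w|\sim(2t)^{-1/2}$ and $\arg w=\frac12\log t+\theta_0+o(1)$. Its time averages converge to the invariant measure $\mu$ on the cycle $w=0$.

On the cycle, $n_3=\frac32(1-\cos\theta)$, so an inflection can occur only at $\theta=0$. Near that point,

$$
\mathbf n=\big(-\tfrac32,0,0\big)\,\theta+\big(0,-1,\tfrac12\big)\operatorname{Re}w+O(\theta^2+|w|^2).
$$

The two coefficient vectors are independent. So the inflection is simple, and the single zero in (4) has $\operatorname{Im}z=c\operatorname{Re}w+O(|w|^2)$ with $c\ne0$. Each turn contributes $2\pi\phi(\mu)+\pi\operatorname{sgn}\operatorname{Im}z+o(1)$ to the total anholonomy. The sign is that of $c\operatorname{Re}w$, except on a set of turns of density zero. Therefore

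$$
\phi_T=\phi(\mu)+\frac{\operatorname{sgn}c}{2T}\int_0^T\operatorname{sgn}\cos\big(\tfrac12\log t+\theta_0\big)\,dt+o(1).
$$

The middle term is a nonconstant periodic function of $\log T$. Thus $\phi_T$ has no limit for any trajectory off the cycle.

In summary, the mean anholonomy of an analytic flow is always finite, and at a regular measure its stability is governed by one number, the inflection rate. If the rate vanishes, $\phi_T$ converges along every trajectory whose time averages converge to that measure, and the limit is stable under perturbation. If it is positive, localized torsion can produce a jump of exactly $2\pi I$, and no more. In typical coordinates such jumps are confined to measures that give mass to periodic orbits or equilibria.

Some questions remain open. We have not determined the jumps at measures that give mass to equilibria, or a modulus of continuity of $\phi$ in the chaotic regime. For the bilinear oscillator, positive entropy at a given parameter value is a hypothesis of Corollary 1, and we have not explained the particular kink reported in Ref. [2].
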